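\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Large-Boost Limit of Hydrodynamic Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-wavelength expansion of a hydrodynamic mode has a radius of convergence $k_c(v)$ that depends on the velocity of the medium. Abbasi, Ghosh and Rischke recently argued that at large Lorentz factor $\gamma$ this radius is set by the large-momentum end of the rest-frame spectrum, and that $k_c/\gamma\to0$ for holographic charge diffusion. We prove that $k_c/\gamma$ cannot tend to zero. Every causal diffusive mode with rest-frame radius $q_c$ obeys $0.16\,\gamma q_c\le k_c(v)\le12\,\gamma q_c$ for all longitudinal boosts, and we find the optimal lower bound at large boosts. If the mode is causal in every frame, $k_c/\gamma$ tends to the radius of convergence of the light-front dispersion relation. For holographic charge diffusion we determine the limit analytically, $k_c/\gamma\to(0.3389\pm0.0001)\,2\pi T$. It is set by a single branch point at finite imaginary rest-frame momentum. A near-light-cone mode collision does occur, at $|k|\propto\gamma^{1/2}T$, but it is not on the hydrodynamic sheet.
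\end{abstract}

\tableofcontents

\section{Introduction}

The dispersion relation $\Omega(q)$ of a hydrodynamic mode is a power series in the momentum. Its radius of convergence $q_c$ is usually set by a collision with a nonhydrodynamic mode at complex $q$, and so it measures the scale at which microscopic physics enters \cite{Withers,GKST}. An observer who sees the medium move with velocity $v$ along the wave vector uses, in place of the rest-frame (RF) variables,
\begin{equation}\label{boost}
k=\gamma(q+v\Omega)\;,\qquad \omega=vk+\Omega/\gamma\;.
\end{equation}
The series $\omega(k)$ has its own radius $k_c(v)$. New branch points arise where $dk/dq=0$, that is, where $\Omega'(q)=-1/v$.

Abbasi, Ghosh and Rischke \cite{AGR} studied these points as $v\to1$. They concluded that the limiting one moves to infinite RF momentum, where $\Omega\simeq-q+\delta_\infty$, so that $k_c/\gamma$ measures the offset $\delta_\infty$ from the light-cone. They obtained $k_c/\gamma\to1/\tau$ in the relaxation-time approximation (RTA) and, by numerical extrapolation, $k_c/\gamma\to0$ for holographic charge diffusion. They left open whether other theories scale in still other ways.

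This leads to the question of the present paper: \emph{which large-boost behaviors of $k_c(v)$ are possible, and which one occurs in holography?} We obtain three results.

First, only linear growth in $\gamma$ is possible for diffusion. Call a mode diffusive if $\Omega(q)$ is even, with $\Omega(0)=0$ and $0<q_c<\infty$. Call it causal if
\begin{equation}\label{causal}
\Im\Omega\le|\Im q|
\end{equation}
for $|q|<q_c$. This is the causality and stability condition of Refs.~\cite{HSSW,GavStab}. Every such mode obeys
\begin{equation}\label{res1}
\boxed{\;0.16\,\gamma\,q_c\le k_c(v)\le 12\,\gamma\,q_c\;,\qquad 0\le v<1\;.}
\end{equation}
For $v\ge0.93$ we find the best possible lower bound.\footnote{The closest earlier bound we know is due to Gavassino \cite{GavBoost}: $k_c\ge a(1-v)/(2\gamma)$ in Onsager-symmetric theories with one conserved current and RF gap $a$. It decays as $\gamma^{-3}$. For parity-symmetric theories of that class, its $v=0$ case together with Eq.~\eqref{res1} gives $k_c\ge0.08\,\gamma a$.}

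Second, if the causality condition holds in the disc of convergence of each frame, then $k_c/\gamma$ has a limit. The limit is the radius of convergence of $\Omega$ as a series in the null momentum $q+\Omega$. This result also covers sound modes.

Third, in the holographic model of Ref.~\cite{AGR},
\begin{equation}\label{res3}
\boxed{\;\frac{k_c(v)}{2\pi T}=x_*\gamma+\frac{W_*}{2\gamma}+O(\gamma^{-3})\;,\quad 0.3388<x_*<0.3390\;,\quad 0.84<W_*<0.88\;.}
\end{equation}
The constants are defined exactly by a point of \emph{finite} RF momentum at which $\Omega'(q)=-1$. Thus $k_c\simeq2.13\,\gamma T$, which corrects the holographic conclusion of Ref.~\cite{AGR}. We also construct a collision with the properties reported there and show that it does not limit convergence.

No computer calculation is used. Every decimal bound below follows from arithmetic given in the text or the appendices.

\section{Causality and the light-front radius of convergence}
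\label{sec:general}

It is convenient to write
\begin{equation}
\Omega=iW\;,\qquad q=-iK\;,\qquad k=-i\gamma x\;,\qquad\text{so that}\quad x=K-vW\;.
\end{equation}
Consider any mode analytic at $q=0$, with $\Omega(0)=0$ and $|\Omega'(0)|<1$. For each $0\le v\le1$, the variable $x$ is a local coordinate on the mode near the origin. Let $W_v(x)$ denote $W$ as a function of $x$, and let $R(v)$ be the radius of convergence of its Taylor series. Equation~\eqref{boost} gives
\begin{equation}
k_c(v)=\gamma R(v)\qquad(v<1)\;.
\end{equation}
Nothing singular happens to these definitions at $v=1$. There $x=i(q+\Omega)$ is the null momentum, and $R(1)>0$ by the inverse function theorem. We call $R(1)$ the light-front radius.

We use the following consequence of Rouch\'e's theorem. Suppose $h_n(0)=0$ and the holomorphic functions $h_n$ tend to zero locally uniformly in $|x|<\rho$. Then, for any $\rho'<\rho$ and large $n$, the map $x\mapsto x+h_n(x)$ has a holomorphic inverse on the disc of radius $\rho'$, which fixes $0$ and takes values in $|x|<\rho$.

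The coordinates $x_v$ and $x_1$ of the same point of the mode are related by
\begin{equation}\label{relate}
x_v=x_1+(1-v)W_1(x_1)\;,\qquad x_1=x_v-(1-v)W_v(x_v)\;.
\end{equation}
Inverting the first relation on discs smaller than $R(1)$ gives
\begin{equation}\label{liminf}
\liminf_{v\to1}\frac{k_c(v)}{\gamma}\ge R(1)>0\;.
\end{equation}
This already excludes $k_c/\gamma\to0$, without any use of causality.

For the opposite inequality, assume that $\Im\omega\le|\Im k|$ for $|k|<k_c(v)$ and all $v$ near $1$.\footnote{Like Eq.~\eqref{causal}, this is a hypothesis on the mode. It holds when the continued mode remains a singularity of a causal and stable retarded correlator. It can fail if the mode passes through a cut \cite{GavAcausal}. Sections~\ref{sec:holo} and~\ref{sec:far} do not use it.} By Eq.~\eqref{boost}, this implies
\begin{equation}
\Re\bigl[(1-v)W_v(x)\bigr]\le2\gamma^2(1-v)|x|\le2|x|\;.
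\end{equation}
Suppose that $R(v_n)\ge\rho$ along a sequence $v_n\to1$. The functions $(1-v_n)W_{v_n}$ vanish at $0$, so the Borel--Carath\'eodory inequality bounds them locally uniformly in $|x|<\rho$. They tend to zero near the origin, where $W_{v_n}\to W_1$. By Vitali's theorem they tend to zero locally uniformly in the whole disc. Inverting the second relation in Eq.~\eqref{relate} then gives $R(1)\ge\rho$. Therefore
\begin{equation}\label{res2}
\boxed{\;\lim_{v\to1}\frac{k_c(v)}{\gamma}=R(1)\;.}
\end{equation}

For a causal diffusive mode we can compare $R(v)$ with $q_c$ at every velocity. Appendix~\ref{app:lower} proves
\begin{equation}\label{sharp}
R(v)\ge\kappa(v)\,q_c\;,\qquad \kappa(v)=\max_{0\le r\le2/5}\bigl[r-vW_+(r)\bigr]\;,
\end{equation}
where
\begin{equation}\label{Wplus}
W_+(K)=\frac2\pi\left[\Bigl(K+\frac1K\Bigr)\arctan K-\frac{1-K^2}{1+K^2}\right].
\end{equation}
Taking $r=0.355$ gives $\kappa(v)\ge\kappa(1)>0.16$. The function $W_+$ is itself a causal diffusive mode with $q_c=1$, and it attains equality in Eq.~\eqref{sharp} for $0.93\le v\le1$. Appendix~\ref{app:upper} proves $R(v)\le12\,q_c$, using only that $\Omega$ is even. Together these give Eq.~\eqref{res1}.

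To see how $R(1)$ is related to the offset $\delta_\infty$, follow $x=K-W$ along real $K>0$. In RTA,
\begin{equation}
x=\frac1\tau-\frac{2K}{e^{2\tau K}-1}
\end{equation}
rises monotonically from $0$ to $1/\tau$. The first singularity on this ray is then at infinite $K$, as found in Ref.~\cite{AGR}. If instead the offset vanishes, $x$ starts at zero and returns to zero. By Rolle's theorem it has a critical point on the way. A vanishing offset along this ray therefore forces a point with $\Omega'(q)=-1$ at finite momentum. We now show that in holography such a point is the nearest singularity in the entire complex plane.

\section{Holography and the finite-momentum branch point}
\label{sec:holo}

We consider a probe Maxwell field on the AdS$_5$ black brane and set $2\pi T=1$. With $f=1-u^2$, the longitudinal electric field satisfies \cite{KS}
\begin{equation}
E''+\frac{\Omega^2f'}{f(\Omega^2-q^2f)}E'+\frac{\Omega^2-q^2f}{uf^2}E=0\;.
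\end{equation}
A quasinormal mode (QNM) is ingoing at $u=1$ and has $E(0)=0$. Setting $E=-uf\Phi'$ reduces the equation to
\begin{equation}\label{SL}
(uf\Phi')'+\Bigl(K^2-\frac{W^2}{f}\Bigr)\Phi=0\;,
\end{equation}
with $\Phi$ regular at $u=0$ and $\Phi\sim(1-u)^{W/2}$ at the horizon.

We solve this by a continued fraction, a method applied to QNMs in Ref.~\cite{Leaver} and to black branes in Ref.~\cite{NS}. Define $G$, $y$ and $\psi$ by
\begin{equation}\label{defG}
K^2=W+W^2-G\;,\qquad y=\frac{2u}{1+u}\;,\qquad \Phi=(1-y)^{W/2}\psi(y)\;.
\end{equation}
Then
\begin{equation}
y(1-y)(2-y)\psi''+\bigl[2-4y+y^2-Wy(2-y)\bigr]\psi'+\bigl(\tfrac12W^2y-G\bigr)\psi=0\;.
\end{equation}
A series $\psi=\sum_{n\ge0}a_ny^n$ solves this equation if, with $a_{-1}=0$,
\begin{equation}\label{rec}
2(n+1)^2a_{n+1}=\bigl[n(3n+1+2W)+G\bigr]a_n-c_{n-1}a_{n-1}\;,\quad c_n=n^2+nW+\tfrac12W^2\;.
\end{equation}
It gives a QNM if its radius of convergence exceeds one. Put $a_0=1$ and
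\begin{equation}\label{an}
a_n=\frac{c_{n-1}\,a_{n-1}}{2n(n+1+W-e_n)}\;.
\end{equation}
Substitution shows that Eq.~\eqref{rec} holds provided that, for $n\ge1$,
\begin{equation}\label{system}
e_n=\frac{1+W+\frac{n+1}{4n}W^2+\frac{n-1}{2}e_{n+1}}{n+2+W-e_{n+1}}-\frac{G}{2n}\;,\qquad G=\frac{W^2}{2(2+W-e_1)}\;.
\end{equation}
For a bounded solution $(e_n)$, the factor multiplying $a_{n-1}$ in Eq.~\eqref{an} tends to $1/2$, so we obtain a QNM. As a check, $W=-1$, $e_n=0$, $G=1/2$ solves Eq.~\eqref{system}. This is the known exact point $(i\Omega,q^2)=(1,1/2)$ of the diffusion mode \cite{Amado}.

Appendix~\ref{app:cf} constructs a bounded solution for every $W$ in the disc
\[
\Delta=\{|W-\tfrac12|\le1\}\;.
\]
The resulting $G(W)$ is continuous on $\Delta$, holomorphic inside, and real for real $W$. It obeys
\begin{equation}\label{Gbounds}
|G-G_0|\le0.029\;,\qquad G_0=\frac{4W^2}{13+6W}\;,\qquad \Bigl|\frac{G}{W^2}-\frac3{13}\Bigr|\le\frac3{13}\;.
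\end{equation}
Since $K^2=W+O(W^2)$, this branch is the diffusion mode $\Omega=-iq^2+\dots$. Hence $W_v(x)$ is the root, vanishing at $x=0$, of
\begin{equation}\label{F}
F_v(W;x)=W+W^2-G(W)-(x+vW)^2\;.
\end{equation}

A bound valid at all velocities follows at once. The last inequality in Eq.~\eqref{Gbounds} gives $|G/W^2|\le6/13$ and $|G/W^2-1|\le1$, so that $|G/W^2-\gamma^{-2}|\le1-7v^2/13$. For $|W|=1/2$ and $|x|\le0.29$,
\[
|F_v-W|\le\tfrac14\bigl(1-\tfrac7{13}v^2\bigr)+0.29^2+0.29\,v<0.49<|W|\;.
\]
By Rouch\'e's theorem there is exactly one root in $|W|<1/2$, and it is holomorphic in $x$. Restoring the temperature,
\begin{equation}\label{allv}
k_c(v)\ge0.29\,(2\pi T)\gamma>1.8\,\gamma T\;,\qquad0\le v<1\;.
\end{equation}

We next find the exact limit. Appendix~\ref{app:loc} shows that $F_1(\,\cdot\,;x_*)$ has a real double root $W_*$, with $x_*$ and $W_*$ in the intervals stated in Eq.~\eqref{res3}. This is a local maximum of $K-W$ on the real branch. Let
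\[
Q(W)=\frac{G(W)-G(W_*)-G'(W_*)(W-W_*)}{(W-W_*)^2}\;.
\]
Because the root is double, Eq.~\eqref{F} can be rewritten exactly as
\begin{equation}\label{factor}
F_1(W;x)=(x_*-x)(x_*+x+2W)-(W-W_*)^2Q(W)\;.
\end{equation}
Now take the convex domain
\[
\mathcal U=\{|W|<W_*\}\cap\{|W-\tfrac12|<1\}\;.
\]
Appendix~\ref{app:contour} uses Eq.~\eqref{factor} to prove that $F_1$ has no zero on $\partial\mathcal U$ when $|x|\le x_*$ and $x\ne x_*$. At $x=0$ we have $F_1=W(1-G/W)$ with $|G/W|<1$, so there is one simple zero in $\mathcal U$. By the argument principle there is exactly one for every such $x$. Thus $W_1(x)$ is holomorphic on the closed disc $|x|\le x_*$, except possibly at $x=x_*$.

That point is singular. For $0<x<x_*$ we have $F_1(0;x)<0<F_1(W_*;x)$, so the root lies in $(0,W_*)$. On $[0,W_*]$ we have $Q\ge0.06$ (Appendix~\ref{app:loc}). Equation~\eqref{factor} then forces the root to tend to $W_*$ as $x\uparrow x_*$, with
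\begin{equation}
W_*-W_1(x)\sim\sqrt{\frac{2(x_*+W_*)(x_*-x)}{Q(W_*)}}\;.
\end{equation}
Therefore $R(1)=x_*$.

The argument extends to $v$ near $1$. At the double root, $\partial_xF_1$ and $\partial_W^2F_1$ are nonzero. The implicit function theorem continues it to a real-analytic family $(W_*(v),x_*(v))$ of double roots of $F_v$. Equation~\eqref{factor} holds for this family with $2W\to2vW$ and $Q\to Q-\gamma^{-2}$. The inequalities of Appendix~\ref{app:contour} are strict with fixed margins, so they survive these changes. Hence there is $v_1<1$ such that
\begin{equation}
\boxed{\;k_c(v)=2\pi T\,\gamma\,x_*(v)\qquad\text{for }v_1\le v<1\;.}
\end{equation}
Differentiating $F_v=0$ along the family gives $dx_*/dv=-W_*$. Since $1-v=1/(2\gamma^2)+O(\gamma^{-4})$, this proves Eq.~\eqref{res3}.

At large boosts there is thus a single singularity on the circle of convergence, a square-root branch point on the negative imaginary $k$ axis. Its RF momentum tends to $q_*=-i(x_*+W_*)\,2\pi T$, with $1.17<|q_*|/(2\pi T)<1.22$.

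\section{Comment on the near-light-cone collision}
\label{sec:far}

The collision followed in Ref.~\cite{AGR} has three reported properties: $\Im q\to-\infty$, $k/\gamma\to0$, and a ratio $|\Omega+q|/|\Omega-q|$ that falls approximately as $|q|^{-4/3}$. A collision with these properties exists.

For real $0<W\le3/2$, all the $a_n$ in Eq.~\eqref{an} are positive. Then $\Phi$ has no nodes and is the ground state of Eq.~\eqref{SL}:
\begin{equation}\label{var}
K^2-W^2=\min_\Phi\frac{\int_0^1\bigl(uf\Phi'^2+W^2u^2\Phi^2/f\bigr)\,du}{\int_0^1\Phi^2\,du}>0\;.
\end{equation}
This simple eigenvalue continues the branch analytically to all $W>0$. At large $W$,
\begin{equation}\label{asym}
K^2-W^2\sim\lambda W^{2/3}\;,\qquad\text{hence}\qquad K-W\sim\tfrac12\lambda W^{-1/3}\;,
\end{equation}
where $\lambda>0$ is the lowest eigenvalue of $-\partial_\xi\,\xi\,\partial_\xi+\xi^2$ on the half-line, with regularity at $\xi=0$. This is the large-momentum law of Refs.~\cite{FL,FUY} at imaginary momentum. The analogous expansion of the shear mode is studied in Ref.~\cite{AKRS}.

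To verify Eq.~\eqref{asym}, choose smooth cutoffs with $\chi_1^2+\chi_2^2=1$ that switch between $u=W^{-1/2}$ and $2W^{-1/2}$. Splitting $\Phi$ into $\chi_1\Phi$ and $\chi_2\Phi$ changes the numerator of Eq.~\eqref{var} by $\int uf(\chi_1'^2+\chi_2'^2)\Phi^2=O(W^{1/2})\int\Phi^2$. On the outer piece the potential is at least $W$. On the inner piece $f=1+O(1/W)$, and the rescaling $u=W^{-2/3}\xi$ gives $W^{2/3}$ times the half-line problem. This proves the lower bound. The cut-off half-line ground state gives the matching upper bound.

Now minimize $x=(1-v)W+(K-W)$ over $W\ge1$. The minimum tends to zero as $v\to1$, so the minimizer $W_{\rm far}$ tends to infinity. It is an interior point, where $dk/dq=0$. Equation~\eqref{asym} gives
\begin{equation}
W_{\rm far}\sim\Bigl(\frac\lambda3\Bigr)^{3/4}\gamma^{3/2}\;,\qquad |k_{\rm far}|\sim2\Bigl(\frac\lambda3\Bigr)^{3/4}\gamma^{1/2}\;,\qquad \frac{|\Omega+q|}{|\Omega-q|}\sim\frac\lambda4\,|q|^{-4/3}\;.
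\end{equation}
These are the three properties listed above.

For large $\gamma$, however, $k_{\rm far}$ lies well inside the disc of Eq.~\eqref{allv}. The hydrodynamic series converges there to a value with $|W|<1/2$, whereas $W_{\rm far}\to\infty$. The collision is therefore between two other modes of the boosted spectrum. To reach it along the real branch one must first pass the turning point $x_*(v)$ and go onto another sheet. In particular, $k_c(v)$ is not the smallest value of $|k|$ among the zeros of $dk/dq$. Collisions that miss the hydrodynamic sheet are also known in the RF \cite{GST}.

We have not examined the numerical data of Ref.~\cite{AGR}. The agreement suggests that their large-boost points belong to this second collision, but our results do not depend on that identification.

\section{Discussion and Outlook}

For causal diffusion, the boosted radius of convergence is comparable to $\gamma q_c$ at every velocity, with universal constants. Microscopic physics can change only the coefficient. Under the hypothesis of Section~\ref{sec:general}, its large-boost value is the light-front radius. The RTA result of Ref.~\cite{AGR} is consistent with this. In holography the light-cone offset vanishes while the light-front radius is $2.13\,T$, so the two are different quantities.

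Several earlier results are related. Hoult \cite{Hoult} obtained $k_c=\gamma/(4Dv)$ for first-order diffusion with diffusivity $D$, and studied the holographic shear mode at moderate boosts. A radius that vanishes as $v\to1$ was asserted in Ref.~\cite{San}; Eq.~\eqref{liminf} excludes this for the longitudinal radius defined here. Our lower bound builds on the positivity formulation of Eq.~\eqref{causal} by Heller, Serantes, Spali\'nski and Withers \cite{HSSW,Hydrohedron}, and the extremal mode $W_+$ is the one that saturates their bound $Dq_c\le16/(3\pi)$.

Gavassino \cite{GavGeom} constrained the range of validity of boosted hydrodynamics in causal, purely relaxational theories. He also proved that their isolated modes obey $|dW/dK|\le1$ at real $K$. The holographic mode crosses this bound at $W_*$, while still satisfying Eq.~\eqref{causal} on the real branch. The branch point that controls its large-boost convergence thus marks a qualitative difference from kinetic theory.

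Some questions remain. We do not expect the constant $12$ in Eq.~\eqref{res1} to be optimal. We have not determined the smallest admissible $v_1$; at $v=0.85$, Ref.~\cite{AGR} finds a symmetric pair of limiting points, so the type of the limiting singularity should change at some larger velocity. Finally, we have treated only momenta parallel to the boost.

\appendix
\numberwithin{equation}{section}

\section{Derivation of the sharp lower bound}
\label{app:lower}

Choose units with $q_c=1$. Then $W(K)$ is even and holomorphic in $|K|<1$, with $W(0)=0$ and $\Re W\le|\Re K|$. The function
\[
H(K)=\frac2\pi\Bigl(K+\frac1K\Bigr)\arctan K=\frac2\pi+\frac4\pi\sum_{n\ge1}\frac{(-1)^{n+1}K^{2n}}{4n^2-1}
\]
has $\Re H(e^{i\theta})=|\cos\theta|$. Since $|\Re K|$ is subharmonic, $|\Re K|\le\Re H$ in the disc. Hence $P=\frac\pi2(H-W)$ is a function of $K^2$ with $\Re P\ge0$ and $P(0)=1$. The Schwarz lemma gives $|(P-1)/(P+1)|\le r^2$ at $K=re^{i\theta}$, or
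\[
\Bigl|P-\frac{1+r^4}{1-r^4}\Bigr|\le\frac{2r^2}{1-r^4}\;.
\]
It follows that
\begin{equation}\label{ReW}
\Re\frac WK\le\frac4\pi\Bigl[S(\theta)+\frac{r}{1-r^4}\Bigr],\quad
S(\theta)=\sum_{n\ge1}\frac{(-1)^{n+1}r^{2n-1}\cos(2n-1)\theta}{4n^2-1}-\frac{r^3\cos\theta}{1-r^4}\;.
\end{equation}
In $S(0)-S(\theta)$, drop the nonnegative terms with odd $n\ge3$. For even $n$ use $1-\cos m\theta\le m^2(1-\cos\theta)$. This gives
\[
S(0)-S(\theta)\ge(1-\cos\theta)\Bigl[\frac r3-\frac{2r^3}{1-r^4}\Bigr]\ge0\qquad(r\le2/5)\;.
\]
At $\theta=0$ the bound in Eq.~\eqref{ReW} equals $W_+(r)/r$. Therefore
\[
\Re\,(1-vW/K)\ge1-vW_+(r)/r\qquad\text{on }|K|=r\le2/5\;.
\]
When the right-hand side is positive, the minimum principle shows that the only zero of $x=K-vW$ in $|K|\le r$ is the simple one at the origin. Also $|x|\ge r-vW_+(r)$ on the circle. By Rouch\'e's theorem, $K(x)$ and hence $W_v(x)$ are holomorphic for $|x|<r-vW_+(r)$. This is Eq.~\eqref{sharp}.

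It remains to prove sharpness. The function $W_+$ corresponds to $P=(1-K^2)/(1+K^2)$ and has radius of convergence one. On the imaginary diameter $H\le2/\pi$ and $P\ge1$, so $W_+\le0$. Everywhere $\Re W_+\le\Re H$, which equals $|\Re K|$ on the unit circle. The maximum principle in each half-disc gives $\Re W_+\le|\Re K|$, so the mode is causal.

Finally, $W_+'(0)=0$ and $W_+'(2/5)=1.0767\ldots>1/0.93$. For $v\ge0.93$, the function $r-vW_+(r)$ therefore has a first critical point $r_0<2/5$. Its inverse is singular at $r_0-vW_+(r_0)\le\kappa(v)$. Hence $R(v)=\kappa(v)$ for this mode.

\section{Parity and the upper bound}
\label{app:upper}

Let $0<v\le1$ and let $W(K)$ be even. Suppose $W_v$ is holomorphic in a disc, rescaled to $|x|<1$. We must show $q_c\ge1/12$.

The reflection $K\to-K$ acts on $x$ as
\[
\sigma(x)=-x-2vW_v(x)\;.
\]
This function is holomorphic in the unit disc, with $\sigma'(0)=-1$ and $\sigma(\sigma(x))=x$ near $0$. Let $V$ be the component of $\{|x|<1,\ |\sigma(x)|<1\}$ containing $0$. It is simply connected by the maximum principle. The identity $\sigma\circ\sigma=\mathrm{id}$ extends to $V$, so $\sigma$ is an automorphism of $V$.

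Let $\varphi$ be the Riemann map from the unit disc onto $V$, with $\varphi(0)=0$ and $\varphi'(0)=e^{-\ell}$, $\ell\ge0$. The Schwarz lemma gives $\sigma(\varphi(z))=\varphi(-z)$. By the definition of $V$,
\begin{equation}\label{maxone}
\max\bigl(|\varphi(z)|,|\varphi(-z)|\bigr)\to1\qquad\text{as }|z|\to1\;.
\end{equation}
Write $\log(\varphi(z)/z)=-\ell+\sum_{n\ge1}b_nz^n$.

Integrate $d^2x/|x|^2$ over the part of $\varphi(\{|z|<r\})$ outside a small disc $|x|<\epsilon$. By Green's theorem the result is
\[
2\pi\log(r/\epsilon)-2\pi\ell+\pi\sum_nn|b_n|^2r^{2n}\;.
\]
It cannot exceed $2\pi\log(1/\epsilon)$, so $\sum n|b_n|^2\le2\ell$. Next, $h(z)=\log|\varphi(z)/z|$ is bounded, and Eq.~\eqref{maxone} gives $h(z)h(-z)\to0$ as $|z|\to1$. Averaging over circles,
\[
\ell^2=-\tfrac12\sum_n(-1)^n|b_n|^2\le\ell\;.
\]
Hence $\varphi'(0)\ge1/e$.

In terms of $z$, the mode is
\[
K=\tfrac12\bigl[\varphi(z)-\varphi(-z)\bigr]=z\,g(z^2)\;,\qquad W=-\frac{\varphi(z)+\varphi(-z)}{2v}\;,
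\]
with $|g|\le1$ and $g(0)\ge1/e$. The Schwarz--Pick lemma gives $|g(z^2)|\ge1/e-1/9>1/4$ for $|z|\le1/3$. So $K$ has one zero in this disc, and $|K|>1/12$ on its boundary. By Rouch\'e's theorem $z$, and hence $W$, is holomorphic in $K$ for $|K|<1/12$.

\section{The continued fraction at complex frequency}
\label{app:cf}

Let $W\in\Delta$, $w=W-\frac12$ and $s=\Re W\in[-\frac12,\frac32]$. Regard the right-hand side of the first equation in \eqref{system}, with $G$ given by the second, as a map $e\mapsto\tilde e$. We show that it is a contraction of the closed convex set
\begin{equation}\label{box}
\bigl|e_1-\tfrac12-\tfrac w4\bigr|\le\tfrac16\;,\qquad \bigl|e_2-\tfrac13-\tfrac w6\bigr|\le\tfrac14\;,\qquad |e_n|\le\tfrac45\quad(n\ge3)\;.
\end{equation}
An equivalent form of the map is
\begin{equation}\label{alt}
\tilde e_n=\frac{(n+1)c_n}{2n\,(n+2+W-e_{n+1})}-\frac{n-1}2-\frac G{2n}\;.
\end{equation}

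\emph{Bounds on $G$.} Put $d_1=2+3w/4$, so that $G_0=W^2/(2d_1)$. On $\Delta$ we have $|d_1|\ge5/4$ and $|W/d_1|\le6/11$. On the set \eqref{box}, $2+W-e_1$ differs from $d_1$ by at most $1/6$. Its modulus is thus at least $\frac{13}{15}|d_1|$, and its real part is at least $13/12$. The second fact is the last inequality in Eq.~\eqref{Gbounds}. The first gives
\begin{equation}\label{Gapp}
|G|\le\frac{135}{286}<0.473\;,\qquad|G-G_0|\le\frac{45}{1573}<0.029\;,\qquad\Bigl|\frac{\partial G}{\partial e_1}\Bigr|<0.2\;.
\end{equation}

\emph{The case $n\ge3$.} On $\Delta$, $|W|^2\le s+\frac34$ and $|1+W|^2\le\frac74+3s\le(1.6+0.6s)^2$. The first fraction in Eq.~\eqref{system} therefore has modulus at most
\[
\frac{1.45+0.4n+14s/15}{n+1.2+s}\le0.72\;.
\]
Hence $|\tilde e_n|\le0.72+0.473/6<4/5$.

\emph{The case $n=2$.} With $e_3$ replaced by $0$ and $G$ by $G_0$, the difference $\tilde e_2-\frac13-\frac w6$ equals
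\[
\frac1{192}\left[1+\frac{w(49-86w+48w^2)}{(9+2w)(8+3w)}\right].
\]
Its modulus is at most $(1+183/35)/192<0.0325$. For $w=e^{i\theta}$,
\[
\frac{3|c_2|}{4|4+W|^2}\le\frac38\,\frac{|W+2|^2+4}{|4+W|^2}=\frac38\,\frac{11.25+5\cos\theta}{21.25+9\cos\theta}<0.202\;,
\]
and the bound $0.202$ extends to $\Delta$ by the maximum principle. By Eq.~\eqref{alt}, restoring $e_3$ changes $\tilde e_2$ by at most $0.202\times0.8\times3.5/2.7<0.21$. Restoring $G$ changes it by less than $0.0073$. The sum of the three terms is below $1/4$.

\emph{The case $n=1$.} With $e_2$ at the center of its disc and $G$ replaced by $G_0$, the difference $\tilde e_1-\frac12-\frac w4$ equals
\[
-\frac{11(1+w)^2+8w^2-w^3}{4(19+5w)(8+3w)}\;.
\]
Since $|1+w|\le\frac1{12}|19+5w|$ and $|1+w|\le\frac2{11}|8+3w|$, its modulus is at most $\frac1{24}+\frac9{280}<0.074$. The central value of the denominator is $d_2=(19+5w)/6$, with $|d_2|\ge7/3$. For $w=e^{i\theta}$,
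\[
\frac{|c_1|}{|d_2|^2}\le\frac{1+|1+W|^2}{2|d_2|^2}=\frac{18(4.25+3\cos\theta)}{386+190\cos\theta}<0.227\;,
\]
and again the bound extends to $\Delta$. Restoring $e_2$ costs at most $0.227\times\frac14\times\frac{28}{25}<0.064$, and restoring $G$ less than $0.015$. The sum is below $1/6$.

\emph{Contraction.} The map thus preserves the set \eqref{box}. From Eq.~\eqref{alt} and $|\tilde e_n|\le11/12$,
\[
\Bigl|\frac{\partial\tilde e_n}{\partial e_{n+1}}\Bigr|=\frac{|\tilde e_n+\frac{n-1}2+\frac G{2n}|}{|n+2+W-e_{n+1}|}\le\frac{0.66+n/2}{n+0.7}<0.7\;.
\]
The dependence on $e_1$ through $G$ adds at most $0.1$. The map is therefore a contraction in the supremum norm, with constant $0.8$ uniformly on $\Delta$. Its iterates, started at the centers of the discs, are holomorphic in $W$ and real for real $W$. They converge uniformly to the solution used in Section~\ref{sec:holo}.

\section{Location of the holographic critical point}
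\label{app:loc}

We first bound second divided differences of $G$. For real $W_a$, with $a=W_a-\frac12$, $w=W-\frac12$ and $|a|,|w|<1$, Cauchy's formula reads
\[
(G-G_0)[W_a,W_a,W]=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{(G-G_0)(\frac12+\zeta)}{(\zeta-a)^2(\zeta-w)}\,d\zeta\;.
\]
The Cauchy--Schwarz inequality and the explicit form of $G_0$ give
\begin{equation}\label{dd}
\left|G[W_a,W_a,W]-\frac{676}{(13+6W_a)^2(13+6W)}\right|\le0.029\sqrt{\frac{1+a^2}{(1-a^2)^3(1-|w|^2)}}\;.
\end{equation}
For $W=W_a\in[0.8,0.9]$, the explicit term lies between $0.108$ and $0.120$ and the error is below $0.045$. Hence
\begin{equation}\label{curv}
0.06\le\tfrac12G''\le0.17\qquad\text{on }[0.8,0.9]\;.
\end{equation}

We also need two values of $G$. For real $W$, $\tilde e_n$ increases with $e_{n+1}$ and decreases with $G$, while $G$ increases with $e_1$. Substituting endpoints in Eq.~\eqref{system} shows that the map preserves each box in Table~\ref{tab}. Both boxes lie in the set \eqref{box}, so they contain the fixed point.

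\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}
\hline
 & $W=0.8$ & $W=0.9$\\
\hline\hline
$e_n$, $n\ge7$ & $[-0.8,\,0.8]$ & $[-0.8,\,0.8]$\\
$e_6$ & $[-0.02,\,0.49]$ & $[-0.01,\,0.50]$\\
$e_5$ & $[0.235,\,0.393]$ & $[0.250,\,0.408]$\\
$e_4$ & $[0.340,\,0.387]$ & $[0.358,\,0.405]$\\
$e_3$ & $[0.4071,\,0.4196]$ & $[0.4269,\,0.4395]$\\
$e_2$ & $[0.4748,\,0.4779]$ & $[0.4965,\,0.4996]$\\
$e_1$ & $[0.5659,\,0.5666]$ & $[0.5895,\,0.5903]$\\
\hline
$G$ & $[0.14323,\,0.14328]$ & $[0.17528,\,0.17535]$\\
\hline
\end{tabular}
\caption{Invariant intervals for Eq.~\eqref{system}, rounded outward. Each row from $e_6$ to $e_1$ follows from the row above it and the last row. The last row follows from $e_1$.}
\label{tab}
\end{table}

Define $x_*$ as the maximum of $\sqrt{W+W^2-G(W)}-W$ on $[0.8,0.9]$, attained at $W_*$. The value at $W=0.9$ gives $x_*>0.3388$. For $x=0.339$ the table gives $F_1(0.8;x)<-5.5\times10^{-4}$ and $F_1(0.9;x)<-4.0\times10^{-4}$. With $t=W-0.85$ and $\partial_W^2F_1=-G''$, Eq.~\eqref{curv} then implies
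\[
F_1(W;0.339)<-4.75\times10^{-4}+0.0015\,t+0.17\,(0.0025-t^2)<0
\]
throughout the interval. Hence $x_*<0.3390$.

The function $F_1(\,\cdot\,;x_*)$ takes its maximum on $[0.8,0.9]$, equal to zero, at $W_*$. The table and the bounds on $x_*$ give
\[
0.8\times10^{-4}\le F_1(0.9;x_*)-F_1(0.8;x_*)\le2.4\times10^{-4}\;.
\]
If $W_*\ge0.88$, Eq.~\eqref{curv} would make this difference at least $0.06(0.08)^2-0.17(0.02)^2>3\times10^{-4}$. If $W_*\le0.84$, it would be at most $0.17(0.04)^2-0.06(0.06)^2<0.6\times10^{-4}$. So $0.84<W_*<0.88$. The maximum is interior, and $W_*$ is a double root.

Finally, $Q(W)=G[W_*,W_*,W]$. For $0\le W\le W_*$, Eq.~\eqref{dd} with $a<0.38$ and $|w|\le1/2$ gives $Q\ge0.110-0.046>0.06$.

\section{Absence of closer singularities}
\label{app:contour}

Let $|x|\le x_*$ and $x\ne x_*$, so that $\Re(x_*-x)>0$. We show that $F_1\ne0$ on $\partial\mathcal U$. We use $x_*<0.34$ and $0.84<W_*<0.88$, and write $s=\Re W$.

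\emph{The arc $|W|=W_*$ with $s\ge1/3$.} By Eq.~\eqref{factor}, a zero would satisfy
\begin{equation}\label{angle}
x_*-x=\frac{(W-W_*)^2}{2W}\;\frac{Q(W)}{1+(x_*+x)/(2W)}\;.
\end{equation}
On this circle the first factor is real and nonpositive. In Eq.~\eqref{dd} we have $a<0.38$ and $|w|^2=W_*^2-s+\frac14<0.6911$, so the error is below $0.0706$. The explicit term, which we call $Q_0$, has modulus above $676/18.28^3>0.1106$. Therefore
\begin{align*}
|\arg(Q/Q_0)|&\le\arcsin(0.0706/0.1106)<40^\circ\;,\\
|\arg Q_0|&\le\arcsin(6\times0.88/13)<24^\circ\;,\\
\bigl|\arg\bigl[1+(x_*+x)/(2W)\bigr]\bigr|&\le\arcsin(0.34/0.84)<24^\circ\;.
\end{align*}
The second factor in Eq.~\eqref{angle} has argument below $88^\circ$ in modulus. This gives $\Re(x_*-x)\le0$, a contradiction.

\emph{The rest of the contour.} Since $F_1=W-G-x^2-2xW$, Eq.~\eqref{Gbounds} gives
\begin{equation}\label{rest}
\Re\frac{F_1}W\ge0.32-\frac{0.145}{|W|}-p\;,\qquad p=\Re\frac{G_0}W=\frac{52s+24|W|^2}{169+156s+36|W|^2}\;.
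\end{equation}
For $s\ge-\frac12$ and $|W|\le1$, $p$ increases with both $s$ and $|W|^2$. There are three cases.
\begin{itemize}
\item On $|W|=W_*$ with $s\le1/3$, we have $p<0.145$, while $0.32-0.145/0.84>0.147$.
\item On $|W-\frac12|=1$ we have $|W|^2=s+\frac34$. If $\frac12\le|W|^2\le W_*^2$, then $s<0.025$ and $p<0.1$, while $0.32-0.145\sqrt2>0.11$.
\item On the same circle with $\frac14\le|W|^2\le\frac12$, we have $s\le-\frac14$ and $p<0$, while $0.32-0.29=0.03$.
\end{itemize}
In each case the right-hand side of Eq.~\eqref{rest} exceeds $0.002$. This completes the proof.

\end{document}
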